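\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\hat X}
\newcommand{\ncond}{\textnormal{\textsc{Ncond}}}
\newcommand{\fcfm}{\textnormal{\textsc{fcfm}}}
\newcommand{\rand}{\textnormal{\textsc{random}}}

\title{Maximal stability in stochastic matching with arbitrary patience times}
\author{Claude}
\date{Autonomous unpublished manuscript}

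\begin{document}

\begin{abstract}
We study a matching system on a finite graph, with Poisson arrivals and patience times whose laws are arbitrary. We characterize stability for every greedy policy. A Hall-type condition must hold for the infinitely patient items, and the policy must rarely pass over a very long queue in favor of a short queue or of an item with little patience. The second requirement is met by First Come, First Matched, by the Random policy, and by Max-Weight under any noise that lets very long queues be told from bounded ones. These policies are therefore maximally stable, and they converge exponentially fast even when patience times have infinite mean. For monotone measurements our condition on the noise is also necessary. The proofs settle a conjecture of Moyal and Perry and a question of Bu\v si\'c, Gupta and Mairesse.
\end{abstract}

\maketitle

\section{Introduction}

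Stochastic matching models go back to Caldentey, Kaplan and Weiss \cite{CKW09}. In their model a customer and a server of independent classes arrive at each step, and compatible pairs leave in First Come, First Matched ($\fcfm$) order. A product-form stationary law shows that this policy is stable under the natural Hall-type condition \cite{AW12,ABMW18}. Bu\v si\'c, Gupta and Mairesse \cite{BGM13} allowed the two arriving classes to be dependent. They proved that Match the Longest is then \emph{maximally stable}, that is, stable whenever the natural necessary condition holds. They asked whether the same is true of $\fcfm$ and of the policy $\rand$, which draws the match uniformly among all compatible items.

Mairesse and Moyal \cite{MM16} introduced the model with single arrivals on a general graph. They found the necessary condition $\ncond$ and showed that it is sufficient for Match the Longest. It is also sufficient for $\fcfm$, again through a product form \cite{MBM21}. On non-bipartite complete multipartite graphs it is sufficient for every greedy policy \cite{MM16}. Moyal and Perry \cite{MP17} conjectured that no other non-bipartite graph has this property. They proved this for the graphs that contain an induced $5$-cycle or an induced triangle with a pendant edge, leaving open the case of longer odd cycles.

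The closest work to ours is that of Jonckheere, Moyal, Ram\'irez and Soprano-Loto \cite{JMRS23}. There, each class has either exponential or infinite patience, and the policy is Max-Weight with rewards and with additive i.i.d.\ errors on the queue lengths. Their Theorem 3.2 states that the system is stable if and only if the $\ncond$ inequalities hold for the independent sets of non-reneging classes.

Since then, perfect sampling for models with impatience has been studied in \cite{MaM22}, and longest-queue policies with exponential patience in large markets in \cite{HWX26}. Stabilizability on hypergraphs has been characterized in \cite{Mat26,NB26a}. Nguyen and Bu\v si\'c \cite{NB26c} point out that \cite{JMRS23} leaves general patience laws open, even on graphs. They give a criterion for hypergraphs in which a random fraction of each queue, of fixed mean, reneges in each period. Their reneging times have finite mean, and their stabilizing policies are designed for the purpose.

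\subsection*{Contributions}
We improve the stability theorem of \cite{JMRS23} in three directions.

First, the patience laws are arbitrary. They may have infinite mean, or an atom at infinity of any mass $p(i)\in[0,1]$. The stability condition becomes
\[
\sum_{i\in I}\lambda(i)p(i)<\lambda(E(I))\qquad\text{for every independent set } I,
\]
where $\lambda$ gives the arrival rates and $E(I)$ is the neighborhood of $I$. This is the matching analogue of the condition of Baccelli, Boyer and H\'ebuterne \cite{BBH84} for a single server.

Second, we give a necessary and sufficient criterion for the stability of \emph{any} greedy policy (Theorem \ref{thm:criterion}). We verify it for $\fcfm$, and for every policy that is unlikely to prefer a bounded queue to a very long one and serves each class in order of arrival or at random (Theorem \ref{thm:main}). Two long queues may be compared in any way, and errors may be multiplicative or depend on the past. In all these cases convergence to equilibrium is exponentially fast.

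Third, we show that this is sharp. For policies based on monotone noisy measurements, we determine exactly which noises preserve maximal stability (Corollary \ref{cor:dichotomy}). The instability result behind this proves the conjecture of \cite{MP17}.

The method also answers the question of \cite{BGM13}, for both policies (Theorem \ref{thm:ebm}). We know of no earlier solution of either problem. We do not treat hypergraphs, and our constants are not explicit.

Our Lyapunov function is convex and piecewise linear, with breakpoints that are spread out according to the accuracy of the policy. Items with short patience are treated as one more source of error. Applying $\ncond$ to the sets of longest queues is an idea already used in \cite{JMRS23}. Lyapunov functions with general or slowly growing slopes are familiar in scheduling \cite{ESP05,RSS09}. The instability proof uses the reduction to induced subgraphs of \cite{MP17} and the conservation equations for matching rates studied in \cite{CMVB}.

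\subsection*{Outline of the paper}
Section \ref{sec:model} defines the model. Section \ref{sec:results} states the results: the drift inequality, the stability theorems, exponential convergence, the converse, and the extension to arrivals in pairs. Section \ref{sec:examples} gives examples. The proofs are collected in Section \ref{sec:proofs}.

\section{The model}\label{sec:model}

\subsection{Notation}
Let $G=(V,E)$ be a finite simple connected graph with at least two nodes. We write $E(A)$ for the set of nodes with a neighbor in $A$, and $E(i)=E(\{i\})$. The family of non-empty independent sets is $\I$. For a function $\lambda$ on $V$ we put $\lambda(A)=\sum_{i\in A}\lambda(i)$. The letters $C,c$ denote positive constants, which may change from line to line but do not depend on the time horizon.

\subsection{A matching model with arbitrary patience times}
Fix rates $\lambda(i)>0$ and probability laws $\Gamma_i$ on $(0,\infty]$, for $i\in V$. Set
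\[
\mu(i)=\lambda(i)/\lambda(V),\qquad p(i)=\Gamma_i(\{\infty\}).
\]
Items arrive at the points $T_1<T_2<\cdots$ of a Poisson process of rate $\lambda(V)$. They carry i.i.d.\ marks $(J_n,P_n,U_n)$, independent of the arrival times. The \emph{class} $J_n$ has law $\mu$. Given $J_n=i$, the \emph{patience} $P_n$ has law $\Gamma_i$. The variable $U_n$ is uniform, independent of $(J_n,P_n)$, and supplies the randomness used by the policy.

The buffer is initially empty. Two items are \emph{compatible} if their classes are adjacent. If item $n$ finds a compatible item in the buffer, it is matched with one such item and both leave. Otherwise it is stored, and it reneges at time $T_n+P_n$ unless it has been matched before. Let $X_t(i)$ be the number of $i$-items stored at time $t$, and let $\hX_n=X_{T_n-}$. The support of $X_t$ never contains an edge. Define
\[
\G_n=\sigma\big(T_1,\dots,T_n,\ (J_k,P_k,U_k)_{k<n}\big).
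\]
Then $\hX_n$ is $\G_n$-measurable, and the mark of item $n$ is independent of $\G_n$.

A \emph{policy} $\Phi$ is any measurable rule that selects the match from $J_n$, $U_n$ and the history of the current busy period. This history consists of the marks of the earlier items of that period and of the arrival times, measured from its start. We denote the model by $(G,\Phi,\lambda,\Gamma)$.

The policy $\fcfm$ selects the oldest compatible item. A \emph{two-step policy} first selects a non-empty compatible class. It then takes either the oldest item of that class or a uniformly chosen one. It is \emph{memoryless} if, given $\G_n$ and $J_n=j$, class $i$ is selected with a probability $\nu_{x,j}(i)$ that depends only on $x=\hX_n$, $j$ and $i$.

We call a two-step policy \emph{discerning} if there are numbers $e(m,M)$, with $\lim_{M\to\infty}e(m,M)=0$ for every $m\in\N$, such that for all $n$
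\begin{equation}\label{eq:discerning}
\PP\big(\text{the selected class holds at most $m$ items}\,\big|\,\G_n,J_n\big)\le e(m,M)
\quad\text{on }\Big\{\max_{i\in E(J_n)}\hX_n(i)\ge M\Big\}.
\end{equation}
No rate of convergence and no uniformity in $m$ is required.

\subsection{Regenerative representation}
Let $\tau=\min\{n\ge1:\hX_{n+1}=0\}$ be the number of arrivals in the first busy period, and let $\sigma$ be the time at which this period ends. The model is \emph{stable} if $\EE\tau<\infty$. By Wald's identity this is equivalent to $\EE\sigma<\infty$. The process $X$ regenerates at $\sigma$, so a stable model has the stationary law
\[
\pi(A)=\frac1{\EE\sigma}\,\EE\int_0^\sigma\one\{X_t\in A\}\,dt.
\]
Suppose that each $\Gamma_i$ is exponential or concentrated at $\infty$, and that $\Phi$ is memoryless. Then $X$ is an irreducible Markov chain, and stability means positive recurrence, as in \cite{JMRS23}.

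\section{Results}\label{sec:results}

\subsection{A piecewise linear Lyapunov function}
Let $m,M\in\N$. We say that arrival $n$ is an \emph{$(m,M)$-miss} if $\max_{i\in E(J_n)}\hX_n(i)\ge M$ and the item with which it is matched
\begin{itemize}
\item belongs to a class $k$ with $\hX_n(k)\le m$, or
\item has patience at most $m$.
\end{itemize}
This event is denoted by $\M_n(m,M)$. It decreases as $M$ increases. We also let
\[
K_n(\theta)=\#\{k<n:\ T_n-T_k\le\theta\}.
\]

Fix $\theta,\kappa\in\N$ and integers $1\le a_1<\dots<a_L$. Let $Z_n(i)$ be the number of $i$-items with patience larger than $\theta$ that are stored at time $T_n-$. Define
\begin{gather*}
f(z)=\sum_{l=1}^L(z-a_l+1)^+,\qquad \phi(z)=f(z)-f(z-1)=\#\{l:\ a_l\le z\},\\
H_n=\sum_{i\in V}f(Z_n(i)),\qquad
\xi_n=\one\{P_n>\theta\}\,\phi(Z_n(J_n))-\max_{i\in E(J_n)}\phi(Z_n(i)),\\
B_n=\{K_n(\theta)>\kappa\}\cup\bigcup_{l=1}^{L-1}\M_n(m_l,a_{l+1}),\qquad\text{where } m_l=a_l+\kappa+\theta.
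\end{gather*}
Finally, put $\mu_\theta(i)=\mu(i)\Gamma_i((\theta,\infty])$ and $\eta_\theta=\min_{I\in\I}\{\mu(E(I))-\mu_\theta(I)\}$.

\begin{ppn}\label{ppn:drift}
For every policy and every $n$,
\begin{align}
H_{n+1}-H_n&\le \xi_n+1+L\one_{B_n},\label{eq:step}\\
\EE[\xi_n\mid\G_n]&\le-\eta_\theta\max_{i\in V}\phi(Z_n(i)).\label{eq:drift}
\end{align}
\end{ppn}

The constant $1$ in \eqref{eq:step} depends neither on $L$ nor on the spacing of the breakpoints. We can therefore choose $L$ from the traffic condition alone, and only then adapt the breakpoints to the policy.

\subsection{Stability results}
Define
\[
\ncond(G,p)=\Big\{\lambda\in(0,\infty)^V:\ \sum_{i\in I}\lambda(i)p(i)<\lambda(E(I))\ \text{ for all } I\in\I\Big\}.
\]

\begin{thm}\label{thm:main}
Let $\Phi$ be $\fcfm$ or a discerning policy. For all patience laws $\Gamma$, the model $(G,\Phi,\lambda,\Gamma)$ is stable if and only if $\lambda\in\ncond(G,p)$.
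\end{thm}

\begin{remark}[Exponential patience]
When $p$ takes only the values $0$ and $1$, it suffices to test the independent sets on which $p=1$. This is the condition of \cite{JMRS23}. The noisy Max-Weight policies of that paper are discerning (Subsection \ref{sub:noise}), so Theorem \ref{thm:main} contains \cite[Theorem 3.2]{JMRS23}.
\end{remark}

Theorem \ref{thm:main} follows at once from the next two statements. A sequence of events $(A_n)$ is \emph{$\eps$-rare} if
\[
\PP\Big(\sum_{n\le N}\one_{A_n}>\eps N\Big)\longrightarrow0\qquad(N\to\infty).
\]
It is \emph{strongly $\eps$-rare} if this probability is at most $Ce^{-cN}$. We say that a model has \emph{(strongly) negligible misses} if, for all $m\in\N$ and $\eps>0$, there is an $M$ such that $(\M_n(m,M))_n$ is (strongly) $\eps$-rare.

\begin{thm}\label{thm:criterion}
Let $\Phi$ be any policy. The model $(G,\Phi,\lambda,\Gamma)$ is stable if and only if $\lambda\in\ncond(G,p)$ and its misses are negligible. If $\lambda\in\ncond(G,p)$ and the misses are strongly negligible, then $\PP(\tau>N)\le Ce^{-cN}$.
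\end{thm}

\begin{ppn}\label{ppn:misses}
Under $\fcfm$, and under every discerning policy, the misses are strongly negligible for all $\lambda$ and $\Gamma$.
\end{ppn}

\subsection{Exponential convergence}
No moment assumption on the patience times is needed for the following.

\begin{cor}\label{cor:exp}
Let $\Phi$ be $\fcfm$ or a discerning policy, and let $\lambda\in\ncond(G,p)$. There is an $\alpha>0$ such that
\[
\int e^{\alpha\|x\|_1}\,\pi(dx)<\infty\qquad\text{and}\qquad
\big\|\PP(X_t\in\cdot)-\pi\big\|_{\mathrm{TV}}\le Ce^{-\alpha t}\quad\text{for all }t\ge0.
\]
\end{cor}

\subsection{Sharpness}
Call a memoryless policy \emph{blunt} if there are $m\in\N$ and $q>0$ such that
\begin{equation}\label{eq:blunt}
\nu_{x,j}(i)\ge q\qquad\text{whenever } i\in E(j)\text{ and }x(i)\ge m.
\end{equation}
An example is the class-uniform policy, which selects a non-empty compatible class uniformly at random.

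\begin{thm}\label{thm:unstable}
Let $\Phi$ be blunt.
\begin{enumerate}
\item[(i)] If $G$ is not complete, then there are patience laws, each exponential or concentrated at $\infty$, and a vector $\lambda\in\ncond(G,p)$ for which the model is unstable.
\item[(ii)] If $G$ is neither bipartite nor complete multipartite, then there is a vector $\lambda\in\ncond(G,1)$ for which the model without reneging is unstable. On every such graph, some fixed priority policy has this property too.
\end{enumerate}
\end{thm}

Part (ii) proves the conjecture in the concluding section of \cite{MP17}, where complete multipartite graphs are called separable. The excluded graphs are genuine exceptions. On a complete graph there is never a choice of class. Without reneging, $\ncond(G,1)$ is empty for bipartite $G$, and it guarantees stability under every policy for complete multipartite $G$ \cite{MM16}.

Now let $(Q_z)_{z\in\N}$ be laws on $\mathbb R$ that are stochastically non-decreasing in $z$. The associated \emph{score policy} is the following memoryless policy. At each arrival, every non-empty compatible queue receives an independent score, with law $Q_z$ if its length is $z$. The highest score is selected, and ties are broken uniformly. For independent $S_m\sim Q_m$ and $S'_M\sim Q_M$, let
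\[
\rho(m)=\lim_{M\to\infty}\PP(S_m\ge S'_M).
\]
The limit exists by monotonicity.

\begin{cor}\label{cor:dichotomy}
Let $G$ be non-complete. For a score policy, the following are equivalent.
\begin{enumerate}
\item[(a)] $\rho(m)=0$ for every $m\in\N$.
\item[(b)] The model is stable for all $\Gamma$ and all $\lambda\in\ncond(G,p)$.
\item[(c)] The same holds for all patience laws that are exponential or concentrated at $\infty$.
\end{enumerate}
If $G$ is neither bipartite nor complete multipartite, they are also equivalent to:
\begin{enumerate}
\item[(d)] The model without reneging is stable for all $\lambda\in\ncond(G,1)$.
\end{enumerate}
\end{cor}

\subsection{Arrivals in pairs}
We recall the extended bipartite model of \cite{BGM13}. The graph $G$ is bipartite, with sides $V_1$ (customers) and $V_2$ (servers), and there is no reneging. At each step a customer and a server arrive. The pairs of classes are i.i.d., with an arbitrary law $\beta$ on $V_1\times V_2$. Here $\mu(i)>0$ denotes the probability that the arriving pair contains class $i$.

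Each new item is matched with a compatible stored item if there is one. If neither finds one and the two are compatible, they leave together. New items that remain unmatched are stored. A state holds equally many customers and servers, no two of them compatible. It is shown in \cite{BGM13} that stability requires
\begin{equation}\label{eq:ebm}
\mu(A)<\mu(E(A))\qquad\text{for every non-empty proper subset $A$ of $V_1$ or of $V_2$.}
\end{equation}

\begin{thm}\label{thm:ebm}
Assume \eqref{eq:ebm}. Let $\Phi$ be $\fcfm$ or a memoryless discerning policy, such as $\rand$. From every initial state, the first positive time at which the buffer is empty has a finite exponential moment. In particular, the buffer chain has a unique stationary law, to which its Ces\`aro averages converge from every initial state.
\end{thm}

\section{Examples}\label{sec:examples}

\subsection{Noisy measurements}\label{sub:noise}
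Suppose that an incoming $j$-item selects a class with the highest score. Suppose also that, given $\G_n$ and $J_n=j$, a compatible class $i$ holding $z\ge1$ items has a real score with law $Q^{j,i}_z$. The scores may be dependent, and no monotonicity is assumed. For every real $u$, a queue of length at most $m$ can beat one of length at least $M$ only if the first scores at least $u$ or the second scores less than $u$. So we may take
\[
e(m,M)=\inf_{u}\Big\{|V|\max_{j,i}\max_{z\le m}Q^{j,i}_z([u,\infty))+\max_{j,i}\sup_{z\ge M}Q^{j,i}_z((-\infty,u))\Big\}.
\]
Hence the policy is discerning as soon as the scores tend to $+\infty$ in probability as $z\to\infty$. With a noise $W$ whose law may depend on $(j,i)$, this covers:
\begin{itemize}
\item the scores $[z+W]^++w_{(j,i)}$ of \cite{JMRS23};
\item multiplicative errors $zW$, for any $W>0$;
\item binomial counts, in which each item is detected with a fixed positive probability;
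\item compressed readings, such as $\log\log(z+2)+W$.
\end{itemize}
The policy $\rand$ is a two-step policy with $\nu_{x,j}(i)=x(i)/x(E(j))$. It is discerning, with $e(m,M)=|V|m/M$.

On the other hand, consider the capped score $\min(z,b)+W$, or a sensor that returns $z$ but fails with a fixed positive probability and then returns $0$. In both cases $\rho(m)>0$ for some $m$. By Corollary \ref{cor:dichotomy}, maximal stability is lost, however large the cap or small the failure probability.

\subsection{Heavy-tailed patience}
Suppose that $\Gamma_i((t,\infty])=1/\log(e+t)$ for all $i$. Without matching, the number of waiting items would tend to infinity, so comparison with an infinite-server queue gives nothing. Yet $p\equiv0$. Under $\fcfm$ or any discerning policy the system is therefore stable for all $\lambda$, and its stationary queue lengths have exponential tails.

\section{Proofs}\label{sec:proofs}

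\subsection{Proof of Proposition \ref{ppn:drift}}
A stored item with patience at most $\theta$ has waited for at most $\theta$. Hence
\begin{equation}\label{eq:XZ}
Z_n\le\hX_n\qquad\text{and}\qquad\|\hX_n-Z_n\|_1\le K_n(\theta).
\end{equation}
Let $\Delta$ be the change in the Lyapunov function caused by arrival $n$ itself. Reneging can only lower this function, so $H_{n+1}-H_n\le\Delta$. Put $b=\max_{i\in E(J_n)}\phi(Z_n(i))$, and note that $\xi_n\ge-b\ge-L$. There are three cases.

If $b=0$, then $\Delta\le\one\{P_n>\theta\}\phi(Z_n(J_n)+1)\le\xi_n+1$, because the $a_l$ are distinct integers.

If $b=1$, or if $b\ge2$ and $B_n$ occurs, then the arrival is matched. So $\Delta\le0\le\xi_n+b$, which gives \eqref{eq:step}.

If $b\ge2$ and $B_n$ does not occur, then some compatible class holds at least $a_b$ items, and the arrival is not an $(m_{b-1},a_b)$-miss. Its match thus has patience larger than $m_{b-1}\ge\theta$ and belongs to a class $k$ with $\hX_n(k)>m_{b-1}$. By \eqref{eq:XZ}, $Z_n(k)\ge\hX_n(k)-\kappa\ge a_{b-1}$. The match is counted in $Z_n(k)$, so
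\[
\Delta=-\phi(Z_n(k))\le-(b-1)\le\xi_n+1.
\]
This proves \eqref{eq:step}.

For \eqref{eq:drift}, let $I_l=\{i:Z_n(i)\ge a_l\}$. Then
\[
\phi(Z_n(i))=\sum_{l=1}^L\one\{i\in I_l\},\qquad\max_{i\in E(j)}\phi(Z_n(i))=\sum_{l=1}^L\one\{j\in E(I_l)\}.
\]
Since $(J_n,P_n)$ is independent of $\G_n$,
\begin{equation}\label{eq:layers}
\EE[\xi_n\mid\G_n]=\sum_{l=1}^L\big[\mu_\theta(I_l)-\mu(E(I_l))\big].
\end{equation}
Exactly $\max_i\phi(Z_n(i))$ of the sets $I_l$ are non-empty. Each of them lies in the support of $\hX_n$, so it is independent and contributes at most $-\eta_\theta$. \qed

\subsection{Two lemmas}
A union of a (strongly) $\eps$-rare sequence and a (strongly) $\eps'$-rare one is (strongly) $(\eps+\eps')$-rare. We use this without further comment. Except in Lemma \ref{lem:conc}(iii), the filtration $(\G_n)$ and the adapted sequence $(\hX_n)$ of this subsection may be arbitrary.

\begin{lem}\label{lem:conc}
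Let $\eps>0$.
\begin{enumerate}
\item[(i)] Let $d\ge1$, and let $Y_n$ be uniformly bounded and $\G_{n+d}$-measurable. Then
\[
\PP\Big(\Big|\sum_{n\le N}\big(Y_n-\EE[Y_n\mid\G_n]\big)\Big|>\eps N\Big)\le Ce^{-cN}.
\]
\item[(ii)] Let $d\ge0$. If $A_n\in\G_{n+1}$ and $\PP(A_n\mid\G_{n-d})\le\eps$ for all $n>d$, then $(A_n)$ is strongly $2\eps$-rare.
\item[(iii)] For every $\theta$ there is a $\kappa\in\N$ such that $(\{K_n(\theta)>\kappa\})_n$ is strongly $\eps$-rare.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), split the sum according to the residue of $n$ modulo $d$. Each part is a martingale with bounded increments, so the Azuma--Hoeffding inequality applies. For (ii), apply (i) to $Y_n=\one_{A_{n+d}}$, with $d+1$ and $\eps/2$ in place of $d$ and $\eps$. The first $d$ events affect only the constant.

For (iii) and $n>\kappa+1$, we have $\{K_n(\theta)>\kappa\}=\{T_n-T_{n-\kappa-1}\le\theta\}$. This event is independent of $\G_{n-\kappa-1}$. Its probability is $\PP(T_{\kappa+1}\le\theta)$, which is at most $\eps/2$ for large $\kappa$. Now use (ii).
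\end{proof}

Let $R_N=\#\{n\le N:\hX_n=0\}$.

\begin{lem}\label{lem:return}
Let $\delta\in(0,1]$, $L\ge24/\delta$, $s\in\N$ and $q>0$. Let $H_n\ge0$ be random variables with $H_1$ deterministic. Let $\xi_n$ be $\G_{n+1}$-measurable with $|\xi_n|\le2L$, and let $B_n,D_n$ be events. Suppose that almost surely, for all $n$,
\begin{enumerate}
\item[(a)] $H_{n+1}-H_n\le\xi_n+2+2L\one_{B_n}$;
\item[(b)] $\EE[\xi_n\mid\G_n]\le-\delta L\one_{D_n}$;
\item[(c)] $\PP(\hX_k=0\text{ for some }n\le k\le n+s\mid\G_n)\ge q$ outside $B_n\cup D_n$.
\end{enumerate}
Then, with $c_0=q/(4(s+1))$,
\begin{equation}\label{eq:return}
\PP(R_{N+s}<c_0N)\le\PP\Big(\sum_{n\le N}\one_{B_n}>\frac{\delta N}{16}\Big)+Ce^{-cN}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $N\ge2H_1$. Let $Y_n$ be the indicator of the event in (c). By Lemma \ref{lem:conc}(i), outside an event whose probability is at most the right side of \eqref{eq:return}, we have
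\[
\sum_{n\le N}\one_{B_n}\le\frac{\delta N}{16},\qquad
\sum_{n\le N}\big(\xi_n-\EE[\xi_n\mid\G_n]\big)\le\frac N2,\qquad
\sum_{n\le N}\big(Y_n-\EE[Y_n\mid\G_n]\big)\ge-\frac{qN}4.
\]
Assume these three inequalities. Summing (a), and using (b) and $H_{N+1}\ge0$, we get
\[
\delta L\sum_{n\le N}\one_{D_n}\le H_1+\frac N2+2N+\frac{\delta LN}8\le 3N+\frac{\delta LN}8\le\frac{\delta LN}4.
\]
So at least $N-N/4-N/16\ge N/2$ indices $n\le N$ are such that neither $B_n$ nor $D_n$ occurs. By (c), $\sum_{n\le N}Y_n\ge qN/2-qN/4=qN/4$. Each $k\le N+s$ with $\hX_k=0$ accounts for at most $s+1$ of the indices with $Y_n=1$. Hence $R_{N+s}\ge c_0N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\emph{Necessity of $\ncond$.} Suppose that $\sum_{i\in I}\lambda(i)p(i)\ge\lambda(E(I))$ for some $I\in\I$. The random walk
\[
W_n=\sum_{k\le n}\big(\one\{J_k\in I,\,P_k=\infty\}-\one\{J_k\in E(I)\}\big)
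\]
has non-negative drift, and $\PP(W_1=1)>0$ because $\lambda(E(I))>0$. An infinitely patient item with class in $I$ can leave only together with an item with class in $E(I)$. Thus $\|\hX_{n+1}\|_1\ge W_n$, and $\tau\ge\tau':=\min\{n\ge1:W_n\le0\}$.

If $\EE\tau'$ were finite, Wald's identity would give $\EE[W_{\tau'}-W_1\mid W_1=1]\ge0$. But $W_{\tau'}-W_1=-1$ on $\{W_1=1\}$. So $\EE\tau=\infty$.

\emph{Necessity of negligible misses.} Suppose that $\EE\tau<\infty$. We have $\|\hX_n\|_\infty<\tau$ for $n\le\tau$. By the renewal-reward theorem, almost surely,
\[
\lim_{N\to\infty}\frac1N\#\{n\le N:\|\hX_n\|_\infty\ge M\}\le\frac{\EE[\tau\one\{\tau>M\}]}{\EE\tau}.
\]
The right side is smaller than $\eps$ for large $M$, and $\M_n(m,M)\subset\{\|\hX_n\|_\infty\ge M\}$.

\emph{Sufficiency.} Assume that $\lambda\in\ncond(G,p)$ and that the misses are negligible. We choose the parameters of Proposition \ref{ppn:drift} in the following order.
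\begin{enumerate}
\item As $\theta\to\infty$, $\mu_\theta(i)$ decreases to $\mu(i)p(i)$. Fix $\theta\in\N$ with $\delta:=\eta_\theta>0$. Note that $\delta\le1$.
\item Put $L=\lceil24/\delta\rceil$ and $\eps=\delta/(16L)$.
\item Take $\kappa$ from Lemma \ref{lem:conc}(iii), for these $\theta$ and $\eps$.
\item Put $a_1=1$. Given $a_l$ with $l<L$, and hence $m_l$, choose $a_{l+1}>a_l$ such that $(\M_n(m_l,a_{l+1}))_n$ is $\eps$-rare.
\end{enumerate}
Then $(B_n)$ is a union of $L$ sequences that are $\eps$-rare, so it is $(\delta/16)$-rare. Let $D_n=\{\|Z_n\|_\infty\ge a_L\}$. Proposition \ref{ppn:drift} gives hypotheses (a) and (b) of Lemma \ref{lem:return}.

We check (c). Outside $B_n\cup D_n$, \eqref{eq:XZ} gives $\|\hX_n\|_1\le s:=|V|a_L+\kappa$. Let $\mu_*=\min_i\mu(i)$. On $\{\hX_k\ne0\}$, item $k$ is matched on arrival with probability at least $\mu_*$ given $\G_k$, because every class has a neighbor. In that case $\|\hX_{k+1}\|_1\le\|\hX_k\|_1-1$. Iterating at most $s$ times gives (c) with $q=\mu_*^s$.

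By \eqref{eq:return}, $\PP(R_{N+s}<c_0N)\to0$. The indices $n$ with $\hX_n=0$ form a renewal sequence whose gaps are distributed as $\tau$. So $R_N/N\to1/\EE\tau$ almost surely, where $1/\infty=0$. Hence $\EE\tau\le1/c_0<\infty$.

If the misses are strongly negligible, we make the choices in step (4) so that the sequences are strongly $\eps$-rare. The right side of \eqref{eq:return} is then at most $Ce^{-cN}$. For $N>1/c_0$ we have
\[
\{\tau\ge N+s\}=\{R_{N+s}=1\}\subset\{R_{N+s}<c_0N\},
\]
which proves the last assertion. \qed

\subsection{Proof of Proposition \ref{ppn:misses}}
Fix $m\in\N$ and $\eps>0$. In both cases we find an $M$ for which the $(m,M)$-misses are strongly $5\eps$-rare.

\emph{Discerning policies.} Choose $\kappa$ such that $(\{K_n(m)>\kappa\})_n$ is strongly $\eps$-rare. Take an integer $m'\ge\max\{m,\kappa,\kappa/\eps\}$, and then $M$ with $e(m',M)\le\eps$.

On the event $\{K_n(m)\le\kappa\}$, which belongs to $\G_n$, at most $\kappa$ stored items have waited for at most $m$. All the others have patience larger than $m$. Suppose that the selected class holds more than $m'$ items. Then its oldest item has patience larger than $m$, and a uniformly chosen item has patience at most $m$ with probability at most $\kappa/m'\le\eps$. Together with \eqref{eq:discerning}, this gives
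\[
\PP\big(\M_n(m,M)\cap\{K_n(m)\le\kappa\}\,\big|\,\G_n\big)\le e(m',M)+\eps\le2\eps.
\]
By Lemma \ref{lem:conc}(ii) these events are strongly $4\eps$-rare, and the claim follows.

\emph{The policy $\fcfm$.} Choose $\theta\ge m$ with $\PP(\theta<P_1<\infty)\le\eps$. Then choose $\kappa$ such that $(\{K_n(\theta)>\kappa\})_n$ is strongly $\eps$-rare.

For $n>d$, let $A_n$ be the event that, for some class $k$ with $p(k)>0$, fewer than $m$ of the items $n-d,\dots,n-1$ are infinitely patient $k$-items. Put $A_n=\emptyset$ for $n\le d$. The event $A_n$ is independent of $\G_{n-d}$, and we fix $d$ so large that $\PP(A_n)\le\eps$. Let $M=\kappa+d+1$.

Suppose that $n$ is an $(m,M)$-miss and that $K_n(\theta)\le\kappa$. Let $n'$ be the index of its match, and $k=J_{n'}$. At least $M$ compatible items are stored and $n'$ is the oldest, so $n'\le n-M$. As $M>\kappa$, this forces $T_n-T_{n'}>\theta$. Hence $P_{n'}>\theta\ge m$, and the definition of a miss gives $\hX_n(k)\le m$.

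Every $k$-item that arrived while $n'$ was waiting was stored, because the buffer then held no item compatible with class $k$. Under $\fcfm$, none of these items has been matched before $n'$. Those with infinite patience are therefore still present at $T_n-$, along with $n'$. If $P_{n'}=\infty$, then $p(k)>0$ almost surely, and $A_n$ occurs because $n'<n-d$. Otherwise $\theta<P_{n'}<\infty$.

Distinct arrivals have distinct matches, so
\[
\sum_{n\le N}\one_{\M_n(m,M)}\le\sum_{n\le N}\one\{K_n(\theta)>\kappa\}+\sum_{n\le N}\one_{A_n}+\sum_{n\le N}\one\{\theta<P_n<\infty\}.
\]
The first sequence on the right is strongly $\eps$-rare. The other two are strongly $2\eps$-rare by Lemma \ref{lem:conc}(ii). \qed

\subsection{Proof of Corollary \ref{cor:exp}}
By Theorem \ref{thm:criterion} and Proposition \ref{ppn:misses}, $\tau$ has an exponential moment. So does $\sigma$, since
\[
\PP(\sigma>t)\le\PP(\tau\ge n)+\PP(T_n>t)\qquad\text{with } n=\lceil\lambda(V)t/2\rceil.
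\]
For $t<\sigma$ we have $\|X_t\|_1\le\tau$. Thus $\int e^{\alpha\|x\|_1}\pi(dx)\le\EE[\sigma e^{\alpha\tau}]/\EE\sigma$, which is finite for small $\alpha$ by the Cauchy--Schwarz inequality.

The variable $\sigma$ has a density, being the sum of the exponential variable $T_1$ and an independent busy period. We conclude with a classical result: if the cycle length of a zero-delayed regenerative process has a density and a finite exponential moment, then its law at time $t$ converges to its stationary law in total variation at an exponential rate. See \cite[Section VII.2]{Asm03} or \cite[Chapter 10]{Tho00}. \qed

\subsection{Proof of Theorem \ref{thm:unstable}}
In both parts, each class has infinite patience or exponential patience of rate $1$. The arrival rates depend on $\eps\in(0,1]$, and $\lambda(V)\le\Lambda$ for a constant $\Lambda$. The constants in $O(\eps)$ depend only on $G$ and on $m,q$ from \eqref{eq:blunt}. We assume that the model is stable and reach a contradiction for small $\eps$.

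\emph{Balance relations.} Let $y(i)=\pi(x(i)>0)$. For adjacent $i,j$, the long-run rate of matches between these classes is
\[
r(i,j)=\sum_x\pi(x)\big[\lambda(j)\nu_{x,j}(i)+\lambda(i)\nu_{x,i}(j)\big],
\]
where $\nu_{x,j}(i)=0$ if $x(i)=0$. The buffer is empty at arbitrarily large times, so
\begin{equation}\label{eq:conservation}
\sum_{j\in E(i)}r(i,j)\le\lambda(i),\qquad\text{with equality if class $i$ does not renege.}
\end{equation}
An $i$-item that finds $x(i)=z\ge1$ is stored. When $x(i)=z+1$, this queue decreases at rate at most $\Lambda+z+1$. Equating the stationary rates of up-crossings and down-crossings gives
\[
\lambda(i)\,\pi(x(i)=z)\le(\Lambda+z+1)\,\pi(x(i)=z+1),\qquad z\ge1.
\]
If $\lambda(i)\ge1$, it follows that $y(i)\le m(\Lambda+m)^m\pi(x(i)\ge m)$. By \eqref{eq:blunt}, $r(i,j)\ge\lambda(j)q\,\pi(x(i)\ge m)$. Therefore
\begin{equation}\label{eq:key}
y(i)\le q^{-1}m(\Lambda+m)^m\,r(i,j)\qquad\text{if } j\in E(i)\text{ and }\lambda(i),\lambda(j)\ge1.
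\end{equation}
Next, an incoming $i$-item is matched at once, or joins a non-empty queue, or joins an empty one. The second case has rate at most $\Lambda y(i)$. The third has the same rate as the transitions of $x(i)$ from $1$ to $0$, which is at most $(\Lambda+1)y(i)$. Hence
\begin{equation}\label{eq:inflow}
\lambda(i)\le\sum_{j\in E(i)}r(i,j)+(2\Lambda+1)\,y(i).
\end{equation}

\emph{Part (i).} A connected graph that is not complete contains an induced path $0-1-2$. Let class $0$ be infinitely patient and let all other classes renege. Put $\lambda(0)=\lambda(2)=1$, $\lambda(1)=1+\eps$, and $\lambda(i)=\eps$ elsewhere. Since $2\notin E(0)$, we have
\[
\lambda(0)=1<\lambda(E(0))\le1+|V|\eps.
\]
In particular $\lambda\in\ncond(G,p)$. By \eqref{eq:conservation},
\[
1=\sum_{j\in E(0)}r(0,j)\le\lambda(E(0))-r(1,2).
\]
So $r(1,2)=O(\eps)$, and $y(2)=O(\eps)$ by \eqref{eq:key}. Every neighbor $j\ne1$ of node $2$ has $r(2,j)\le\lambda(j)=\eps$. Now \eqref{eq:inflow} gives $1=\lambda(2)=O(\eps)$, a contradiction.

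\emph{Part (ii).} A connected graph with no induced triangle with a pendant edge is triangle-free or complete multipartite \cite{Ola88}. In a triangle-free non-bipartite graph, a shortest odd cycle is induced and has length at least $5$. So, as observed in \cite{MP17}, $G$ has an induced subgraph $G'$ of one of two kinds. In each case we select a set $F$ of its edges and a node $u$.
\begin{itemize}
\item $G'$ is the triangle $\{1,2,3\}$ with the pendant edge $\{0,1\}$. Take $F=\{\{0,1\},\{2,3\}\}$ and $u=1$.
\item $G'$ is the cycle $0,1,\dots,2k$, with $k\ge2$. Take $F=\{\{2h,2h+1\}:0\le h<k\}\cup\{\{2k,0\}\}$ and $u=4$.
\end{itemize}
In both cases $F$ covers the nodes of $G'$ and contains $\{2,3\}$, while $\{1,2\}$ and $\{3,u\}$ are edges of $G'$ outside $F$. Put
\[
\lambda(i)=\deg_F(i)+\eps\deg_G(i).
\]
Thus $\lambda(i)$ is the total weight of the edges at $i$, where each edge $e$ has the positive weight $\one_F(e)+\eps$. For $I\in\I$, every edge at $I$ ends in $E(I)$, so $\lambda(I)\le\lambda(E(I))$. Equality would make $I\cup E(I)$ a bipartite connected component of $G$. Hence $\lambda\in\ncond(G,1)$.

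Nodes outside $G'$ have rate $O(\eps)$, so $r=O(\eps)$ on the edges that meet them. Since $G'$ is induced, \eqref{eq:conservation} gives
\[
\sum_{e\in E(G'):\,e\ni i}\big(r(e)-\one_F(e)\big)=O(\eps)\qquad\text{for every node $i$ of } G'.
\]
The incidence matrix of $G'$ is injective. Indeed, an edge function with zero sum at each node vanishes on the pendant edge, if there is one, and alternates in sign around an odd cycle. It follows that $r=\one_F+O(\eps)$ on the edges of $G'$.

In particular, $r(1,2)$ and $r(3,u)$ are $O(\eps)$. All nodes of $G'$ have rate at least $1$, so \eqref{eq:key} gives $y(2)+y(3)=O(\eps)$. But then
\[
1+O(\eps)=r(2,3)\le\Lambda\big(y(2)+y(3)\big)=O(\eps),
\]
a contradiction.

We used \eqref{eq:blunt} only for $(j,i)=(1,2)$ and $(j,i)=(u,3)$. For these pairs it holds, with $m=q=1$, under any priority policy in which class $1$ ranks class $2$ first and class $u$ ranks class $3$ first. When $u=1$, let class $1$ rank classes $2$ and $3$ in the top two places. This suffices because these two queues are never both non-empty. \qed

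\subsection{Proof of Corollary \ref{cor:dichotomy}}
Assume (a), and let $M>m$. A given queue of length at most $m$ scores at least as much as a given queue of length at least $M$ with probability at most $\PP(S_m\ge S'_M)$. So the policy is discerning, with $e(m,M)=|V|\,\PP(S_m\ge S'_M)$ for $M>m$. Theorem \ref{thm:main} gives (b), which implies (c) and (d).

Now suppose that $\rho(m)>0$ for some $m$. The function
\[
g(u)=\inf_zQ_z((-\infty,u])=\lim_{z\to\infty}Q_z((-\infty,u])
\]
is non-decreasing, and $\EE g(S_m)=\rho(m)$ by dominated convergence. Let $i\in E(j)$ and $x(i)\ge m$. Condition on the score of $i$, and use independence, monotonicity and Jensen's inequality. This shows that $i$ attains the highest score with probability at least
\[
\EE\big[g(S_{x(i)})^{|V|}\big]\ge\EE\big[g(S_m)^{|V|}\big]\ge\rho(m)^{|V|}.
\]
Hence \eqref{eq:blunt} holds with $q=\rho(m)^{|V|}/|V|$. By Theorem \ref{thm:unstable}, (c) fails, and so does (d) on the stated graphs. \qed

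\subsection{Proof of Theorem \ref{thm:ebm}}
Fix an initial state. Let $\hX_n$ be the vector of queue lengths before step $n$. Let $\G_n$ be generated by the arrivals and random choices of the earlier steps. We apply Lemma \ref{lem:return}.

\emph{Misses.} Call step $n$ an $(m,M)$-miss if one of its two items has a compatible queue of length at least $M$ and is matched with a queue of length at most $m$. Under a discerning policy this has probability at most $2e(m,M)$ given $\G_n$.

Under $\fcfm$, take $M=d+1$ and $n>d$. In a miss, the matched item, of class $k$ say, was stored before step $n-d$. Every $k$-item arriving while it waits is stored. Indeed, such an item finds no compatible stored item, and if it is compatible with its companion, then the companion is matched in the buffer. None of these later $k$-items has left. So some class occurs fewer than $m$ times in steps $n-d,\dots,n-1$. This event is independent of $\G_{n-d}$, and its probability tends to $0$ as $d\to\infty$.

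In both cases, Lemma \ref{lem:conc}(ii) shows that the misses are strongly negligible.

\emph{Drift.} Choose $\delta\in(0,1]$ such that $\mu(E(A))-\mu(A)\ge\delta$ for all the sets $A$ in \eqref{eq:ebm}. Put $L=\lceil24/\delta\rceil$. Choose $1=a_1<\dots<a_L$ successively so that the $(a_l,a_{l+1})$-misses are strongly $\delta/(16L)$-rare, and let $B_n$ be their union. Set $H_n=\sum_if(\hX_n(i))$ and $D_n=\{\|\hX_n\|_\infty\ge a_L\}$. Let
\[
\xi_n=\sum_{j}\Big[\phi(\hX_n(j))-\max_{i\in E(j)}\phi(\hX_n(i))\Big],
\]
where $j$ runs over the two classes arriving at step $n$.

The three cases in the proof of \eqref{eq:step}, with $Z_n=\hX_n$, apply to each new item separately. They bound its effect on $H_n$ by its term in $\xi_n$ plus $1+L\one_{B_n}$. The two effects add up, unless one item joins a queue from which the other removes an item. In that case the true change is $0$, while the sum of the separate effects is $\phi(z+1)-\phi(z)\ge0$, where $z$ is the length of that queue. This gives (a).

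As in \eqref{eq:layers}, $\EE[\xi_n\mid\G_n]=\sum_l[\mu(I_l)-\mu(E(I_l))]$ with $I_l=\{i:\hX_n(i)\ge a_l\}$. A non-empty buffer holds both a customer and a server, and each of them forces a queue on the other side to be empty. So $I_l\cap V_1\ne V_1$ and $I_l\cap V_2\ne V_2$. The neighborhoods of these two sets are disjoint. Each non-empty $I_l$ therefore contributes at most $-\delta$, which gives (b).

\emph{Emptying the buffer.} Accessibility questions are studied in \cite{BGM13}; we give the short argument that we need. Consider a non-empty state. Let $A$ be the set of its non-empty customer classes, and let $A'$ be the set of customer classes compatible with a stored server. These sets are non-empty and disjoint.

A \emph{route} is a sequence $i_0,j_1,i_1,\dots,j_k,i_k$, with $k\ge0$, such that $i_0\in A$, $j_h\in E(i_{h-1})$ and $\beta(i_h,j_h)>0$ for $1\le h\le k$. Let $A^*$ be the set of endpoints of routes. Every pair charged by $\beta$ whose server lies in $E(A^*)$ has its customer in $A^*$. So $\mu(E(A^*))\le\mu(A^*)$, and \eqref{eq:ebm} forces $A^*=V_1$.

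Take a shortest route that ends in $A'$, so that $1\le k\le|V_1|$. Let the pairs $(i_1,j_1),\dots,(i_k,j_k)$ arrive in turn. For $h<k$, the server $j_h$ is matched in the buffer, the customer $i_h$ is stored, and the stored servers do not change. At step $k$ both new items are matched in the buffer. Whatever the policy decides, the buffer has lost two items.

Outside $D_n$ the buffer holds at most $|V|a_L$ items. Hence (c) holds with $s=|V_1||V|a_L$ and $q=\beta_*^s$, where $\beta_*$ is the smallest positive value of $\beta$.

Lemma \ref{lem:return} now gives $\PP(R_{N+s}<c_0N)\le Ce^{-cN}$, and thus the exponential moment. So the empty state is positive recurrent and is reached almost surely from every state. The remaining assertions follow from the ergodic theorem for Markov chains. \qed

\end{document}
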